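\documentclass{article}
\usepackage{geometry}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hone}{\mathcal{H}^{1}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fd}{\overset{\mathcal{F}\text{-}fd}{\longrightarrow}}
\newcommand{\inP}{\overset{\mathbb{P}}{\longrightarrow}}

\begin{document}

\title{A Short Proof of the Divergence and Vorticity Theorems\\ for Vector Ambit Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

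\begin{abstract}
We give a short proof of Sauri's limit theorems for the flux and the circulation of a planar ambit field around a shrinking circle. Green's formula turns the cumulant of the flux into an integral of a bounded function against a fixed finite measure, the distributional divergence of the kernel. Dominated convergence then gives the Gaussian, stable and classical regimes together. The original condition on the reach of the ambit set is not needed, and all limits hold jointly for flux and circulation at finitely many points. In the stable regime we correct a sign and a centring constant.
\end{abstract}

\section{Introduction}

Write $e_\theta=(\cos\theta,\sin\theta)$ and $(x_1,x_2)^\perp=(-x_2,x_1)$. The \emph{flux} and the \emph{circulation} of a planar vector field $X$ around the circle with centre $p$ and radius $r$ are
\begin{equation}\label{fluxdef}
\sD_r(p)=r\int_0^{2\pi}X(p+re_\theta)\cdot e_\theta\,\dd\theta,\qquad
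\sC_r(p)=r\int_0^{2\pi}X(p+re_\theta)\cdot e_\theta^\perp\,\dd\theta .
\end{equation}
If $X$ is smooth, these quantities divided by $\pi r^2$ tend, as $r\downarrow0$, to the divergence $\nabla\cdot X(p)$ and the vorticity $\nabla^\perp\cdot X(p)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. The \emph{ambit fields} that Barndorff-Nielsen and Schmiegel \cite{BNS} proposed as models of turbulence are usually not smooth. Sauri \cite{Sauri} found what replaces the classical limits for the fields
\begin{equation}\label{Xdef}
X(p)=\int_{\cR+p}F(p-q)\,L(\dd q),\qquad p\in\R^2,
\end{equation}
where $L$ is a homogeneous L\'evy basis, $F$ is a $C^1$ vector field and $\cR$ is a bounded set. Depending on $L$ and on the boundary values of $F$, the limit is an integral over $\cR+p$, an integral over its boundary against an independent Gaussian or stable noise, or the sum of the two. Our purpose is to prove these results, Theorems 1--3 of \cite{Sauri}, by a simpler argument.

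The proof in \cite{Sauri} separates a tube around the boundary from the rest of the ambit set. It integrates over the tube with the Steiner formula for closed sets of Hug, Last and Weil \cite{HLW}, and controls the curvature term through an assumption on the reach function. It also uses Minkowski content, a study of how small circles meet the boundary, and modular estimates for stochastic integrals. Joint laws and stability of the convergence require further steps. M\'arquez-Urbina and Sauri \cite{MUS} later treated nonlinear fluxes at one point in any dimension. They too work with normal bundles, assuming that the ambit set is gentle in the sense of \cite{KR}.

Here we never integrate over a tube. One identity, formula (\ref{key}) below, reduces the problem to dominated convergence against a measure that does not depend on $r$. The geometric input is Green's formula and the fact that the ambit set looks like a half-plane at almost every boundary point. The latter follows at once from the definition of the normal.

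Three ingredients are taken from \cite{Sauri}: writing the flux as a single stochastic integral, the chord length $2\sqrt{1-s^2}$ as the local profile of its integrand, and the use of the small-time scaling of $L$, for which see \cite{Ivanovs}. Moving a mollifier off a derivative measure and then taking pointwise limits is a familiar device for functions of bounded variation \cite{AFP}. A recent instance is in \cite{Inversi}, and related limits that concentrate on a jump set are in \cite{Pol}. Our contribution is to apply this device to the difference quotient of the characteristic exponent. No result of \cite{Sauri} or \cite{MUS} is used.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:results} states the theorems and compares them with \cite{Sauri}, and Section \ref{sec:proofs} proves them. The Appendix contains proofs of two classical facts, Green's formula and the growth of a characteristic exponent.

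\section{Preliminaries and basic notation}\label{sec:prelim}

Throughout, $(\Omega,\cF,\Prob)$ is a complete probability space, $D_r(x)$ is the closed disk with centre $x$ and radius $r$, $D_1=D_1(0)$, and $\Hone$ is the one-dimensional Hausdorff measure. The constant $C$ may change from line to line.

\subsection{Stable convergence}

Random vectors $\xi_r$ converge \emph{$\cF$-stably} to a vector $\xi$, defined on an extension of the probability space, if $\xi_r\to\xi$ in law conditionally on each $B\in\cF$ with $\Prob(B)>0$; see \cite{HL}. By L\'evy's continuity theorem it suffices that
\begin{equation}\label{stablecrit}
\E[Ye^{i\lambda\cdot\xi_r}]\to\E[Ye^{i\lambda\cdot\xi}]\qquad\text{for all vectors $\lambda$ and all }Y\in L^1(\Omega,\cF,\Prob).
\end{equation}
For random fields, $\fd$ denotes $\cF$-stable convergence of the finite-dimensional distributions.

\subsection{L\'evy bases and infinite divisibility}

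Let
\[
\psi(t)=i\gamma t-\tfrac12b^2t^2+\int\big(e^{itx}-1-itx\one_{|x|\le1}\big)\,\nu(\dd x)
\]
be the exponent of an infinitely divisible law with triplet $(\gamma,b,\nu)$. A \emph{L\'evy basis} with exponent $\psi$ and control measure $\kappa$ is an independently scattered random measure $L$ with $\E e^{itL(B)}=e^{\kappa(B)\psi(t)}$ whenever $\kappa(B)<\infty$. From now on $L$ is \emph{homogeneous}: $\kappa$ is the Lebesgue measure $Leb$ on $\R^2$. For bounded Borel $f$ with bounded support, the integral $L(f)=\int f\,\dd L$ exists, is linear in $f$, and satisfies
\begin{equation}\label{cumulant}
\E e^{iL(f)}=\exp\int\psi(f(q))\,\dd q
\end{equation}
by \cite[Section 2]{RR}. The analogous formula holds for other control measures. By (\ref{cumulant}),
\begin{equation}\label{bct}
L(f_k)\inP L(f)\quad\text{if the $f_k$ and their supports are uniformly bounded and $f_k\to f$ a.e.}
\end{equation}

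For $m\ge1$, the L\'evy--It\^o decomposition (\cite{Ped}, \cite[Chapter 5]{BBV}) gives $L=L_m+\sum_kx_k\delta_{q_k}$. Here $L_m$ is homogeneous with triplet $(\gamma,b,\nu|_{[-m,m]})$, and the points $(q_k,x_k)$ form a Poisson process with intensity $\dd q\,\one_{|x|>m}\nu(\dd x)$. Given a disk $K$, let $\Omega_m$ be the event that no $q_k$ lies in $K$. Then
\begin{equation}\label{local}
\Prob(\Omega_m)\to1,\qquad\text{and}\qquad L(f)=L_m(f)\ \text{ a.s. on $\Omega_m$ if $f$ vanishes off $K$.}
\end{equation}
The exponent of $L_m$ is smooth and differs from $\psi$ by a bounded function. Differentiating (\ref{cumulant}) twice gives $\E L_m(f)^2\le C\int f^2$ for such $f$, with $C$ depending on $m$ and $K$.

For $1\le\beta<2$, the \emph{strictly $\beta$-stable} law with parameters $(K_+,K_-,\beta,\hat\gamma)$ has triplet $(\hat\gamma,0,\nu_\beta)$, where $\nu_\beta$ has density $K_\pm|x|^{-1-\beta}$ on $\{\pm x>0\}$. One requires $\hat\gamma=(K_+-K_-)/(1-\beta)$ if $\beta>1$, and $K_+=K_-$ if $\beta=1$. Its exponent satisfies $\psi_\beta(st)=s^\beta\psi_\beta(t)$ for $s>0$. Finally, $\nu^+(x)=\nu((x,\infty))$ and $\nu^-(x)=\nu((-\infty,-x))$.

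\subsection{Geometrical preliminaries}

The tangent cone $\mathrm{Tan}(A,x)$ is the cone generated by all limits of $(x_k-x)/\|x_k-x\|$ with $x_k\in A\setminus\{x\}$ and $x_k\to x$. Let $A$ be a \emph{Jordan domain}, that is, the compact region enclosed by a Jordan curve. Call $x\in\partial A$ \emph{regular} if there is a unit vector $u_A(x)$, orthogonal to $\mathrm{Tan}(\partial A,x)$, such that
\[
w\cdot u_A(x)\le0\ \text{ for }w\in\mathrm{Tan}(A,x),\qquad
w\cdot u_A(x)\ge0\ \text{ for }w\in\mathrm{Tan}(\overline{A^c},x).
\]
Put $u_A=0$ at all other points of the plane. The boundary is \emph{Lipschitz-regular} if it has a Lipschitz parametrization and $\Hone$-almost all of its points are regular. Every domain with Lipschitz-regular boundary in the sense of \cite{Sauri} has this property. We need three facts about such domains.

First, if $x$ is regular and $w\cdot u_A(x)\neq0$, then
\begin{equation}\label{halfplane}
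\lim_{r\downarrow0}\one_A(x+rw)=\one\{w\cdot u_A(x)<0\}.
\end{equation}
Indeed, if $x+rw\in A$ for arbitrarily small $r$, then $w\in\mathrm{Tan}(A,x)$. If $x+rw\notin A$ for arbitrarily small $r$, then $w\in\mathrm{Tan}(\overline{A^c},x)$. This also shows that $u_A$ is $\Hone$-measurable.

Second, for two such domains,
\begin{equation}\label{parallel}
u_A=\pm u_{A'}\qquad\Hone\text{-a.e. on }\partial A\cap\partial A'.
\end{equation}
Indeed, only countably many points of $\partial A\cap\partial A'$ are isolated. At any other point the two curves share a nonzero tangent vector, to which both normals are orthogonal.

Third, Green's formula holds (Lemma \ref{lem:green} in the Appendix):
\begin{equation}\label{green}
\int_A\nabla\cdot H\,\dd x=\int_{\partial A}H\cdot u_A\,\dd\Hone,\qquad H\in C^1(\R^2;\R^2).
\end{equation}

\section{Divergence and Vorticity Theorems for ambit fields}\label{sec:results}

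\subsection{The idea of the proof}

The kernel $G(q)=F(p-q)\one_{\cR+p}(q)$ jumps across $\partial\cR+p$. Hence $\mu=-\nabla\cdot G$ is a finite signed measure with an area part and a line part. The flux equals $L(k_r)$ with $k_r(q)=\mu(D_r(q))$, so its cumulant after division by $a_r$ is $\int\psi(k_r/a_r)\,\dd q$. Write $\psi(t)=t\cdot(\psi(t)/t)$ and apply Fubini's theorem to the factor $t$. The cumulant becomes an integral with respect to $\mu$, whose integrand is bounded once the large jumps of $L$ are removed. The area part of $\mu$ then produces the classical limit and the line part produces the boundary noise.

\subsection{The divergence and vorticity theorems}

\begin{assumption}\label{ass}
$\cR=\cR_1\setminus\bigcup_{i=2}^n\cR_i$, where the $\cR_i$ are Jordan domains with Lipschitz-regular boundary and $\cR_2,\dots,\cR_n$ are disjoint subsets of $\cR_1$. The field $F$ is $C^1$ on a neighbourhood of $-\overline{\cR}$.
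\end{assumption}

After multiplying by a cutoff we may suppose that $F\in C^1(\R^2;\R^2)$. The outward normal of $\cR$ is $u_\cR=u_{\cR_1}-\sum_{i\ge2}u_{\cR_i}$. Where a hole touches $\partial\cR_1$, the two normals cancel a.e.\ by (\ref{halfplane}), so $u_\cR=0$ $\Hone$-a.e.\ off $\partial\cR$.

For $a\in\R$ put $\tilde L_a=L-a\,Leb$ and
\[
\omega_a(p)=\int_{\cR+p}\nabla^\perp\cdot F(p-q)\,\tilde L_a(\dd q),\qquad
\sigma_a(p)=\int_{\cR+p}\nabla\cdot F(p-q)\,\tilde L_a(\dd q).
\]
In what follows $M$ is a L\'evy basis with control measure $\Hone$, defined on an extension of the probability space and independent of $\cF$. Put
\begin{align*}
\sC_M(p)&=\int_{\partial\cR+p}F(p-q)\cdot u_\cR^\perp(q-p)\,M(\dd q),\\
\sD_M(p)&=\int_{\partial\cR+p}F(p-q)\cdot u_\cR(q-p)\,M(\dd q).
\end{align*}
Finally, let
\[
c(s)=2\sqrt{1-s^2},\qquad v_\beta=\Big(\int_{-1}^1c(s)^\beta\,\dd s\Big)^{1/\beta},
\]
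so that $v_1=\pi$. In the three theorems Assumption \ref{ass} holds, $X$ is a measurable version of (\ref{Xdef}), and $r\downarrow0$.

\begin{theorem}[Gaussian attractor]\label{thm:gauss}
Let $b>0$, and let $M$ have exponent $-b^2t^2/2$. Then
\[
\frac{1}{v_2r^{3/2}}(\sC_r,\sD_r)\fd(\sC_M,\sD_M).
\]
\end{theorem}

\begin{theorem}[Classical regime]\label{thm:classical}
For every $p\in\R^2$,
\[
\frac1{\pi r^2}\big(\sC_r(p),\sD_r(p)\big)\inP\big(\omega_a(p),\sigma_a(p)\big)
\]
in each of the following cases:
\begin{description}
\item[i)] $b=0$, $\int(1\wedge|x|)\,\nu(\dd x)<\infty$, and $a=\gamma_d:=\gamma-\int_{|x|\le1}x\,\nu(\dd x)$;
\item[ii)] $F=0$ on $-\partial\cR$, with $L$ and $a$ arbitrary.
\end{description}
\end{theorem}

\begin{theorem}[Stable attractor]\label{thm:stable}
Let $b=0$ and $1\le\beta<2$. Suppose that $x^\beta\nu^\pm(x)\to\tilde K_\pm$ as $x\downarrow0$, with $\tilde K_++\tilde K_->0$, and put $K_\pm=\beta\tilde K_\pm$.
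\begin{description}
\item[i)] Let $\beta>1$, and let $M$ be strictly stable with parameters $(K_+,K_-,\beta,\frac{K_+-K_-}{1-\beta})$. Then
\[
\frac1{v_\beta r^{1+1/\beta}}(\sC_r,\sD_r)\fd(\sC_M,\sD_M).
\]
\item[ii)] Let $\beta=1$ and $K_+=K_-$, and suppose that $\hat\gamma=\gamma-\lim_{\varepsilon\downarrow0}\int_{\varepsilon<|x|\le1}x\,\nu(\dd x)$ exists in $\R$. Let $M$ be strictly stable with parameters $(K_+,K_-,1,\hat\gamma)$. Then
\[
\frac1{\pi r^2}(\sC_r,\sD_r)\fd(\omega_0+\sC_M,\ \sigma_0+\sD_M).
\]
\end{description}
\end{theorem}

\begin{remark}
In \cite{Sauri} the reach functions of the $\cR_i$ and of their complements must also satisfy an integrability condition, and Theorem \ref{thm:stable} is stated for one functional at one point. Neither restriction is needed here.
\end{remark}

\begin{remark}\label{rem:corr}
Theorem \ref{thm:stable} corrects the arXiv version of \cite{Sauri} in two places. We have not compared it with the journal version.

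(a) There the boundary integrals carry a minus sign. This makes no difference if $M$ is symmetric, but otherwise the sign must be the one above. For example, take $\cR=D_1$, $F(x)=-x$, $p=0$, $\beta>1$ and $K_-=0$. Lemma \ref{lem:kernel} below gives
\[
k_r(q)=\Hone(D_r(q)\cap\partial D_1)-2\,Leb(D_r(q)\cap D_1)\quad\text{a.e.}
\]
So positive jumps of $L$ near the unit circle create positive flux. The limit is $M(\partial D_1)$, which is totally skewed to the right, and not its negative.

(b) For $\beta=1$, the area integral there is taken against the recentred basis $L-\gamma\,Leb$, while $M$ keeps the drift $\hat\gamma$. Adding a drift to $L$ would in general change that limit, yet it only adds a constant to $X$ and so leaves $\sD_r$ unchanged. The drift must be counted exactly once. By (\ref{green}), the limit in ii) can also be written with $(\omega_{\hat\gamma},\sigma_{\hat\gamma})$ and a symmetric $M$.

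For symmetric $L$ the two versions of the theorem agree.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}

To handle several points and both functionals together, we consider all kernels
\begin{equation}\label{class}
G=\sum_{j=1}^NH_j\one_{A_j},
\end{equation}
where $H_j\in C^1(\R^2;\R^2)$ and the $A_j$ are Jordan domains with Lipschitz-regular boundary. Let $\Gamma=\bigcup_j\partial A_j$, a compact set of finite length, and define
\begin{gather*}
g=-\sum_j\one_{A_j}\nabla\cdot H_j,\qquad h=\sum_jH_j\cdot u_{A_j},\qquad
\mu(\dd x)=g(x)\,\dd x+h(x)\,\Hone(\dd x),\\
k_r(q)=r\int_0^{2\pi}G(q-re_\theta)\cdot e_\theta\,\dd\theta .
\end{gather*}
The functions $g$, $h$ and $k_r$ depend linearly on the sum (\ref{class}). The function $g$ is bounded and is continuous off $\Gamma$, and $h$ is bounded and vanishes off $\Gamma$. Thus $\mu$ is a finite signed measure. Moreover,
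\begin{equation}\label{basic}
|k_r|\le2\pi r\|G\|_\infty,\qquad \int h\,\dd\Hone=-\int g\,\dd x,
\end{equation}
where the second relation is (\ref{green}).

Since $\one_\cR=\one_{\cR_1}-\sum_{i\ge2}\one_{\cR_i}$, the kernel $G(q)=F(p-q)\one_{\cR+p}(q)$ has the form (\ref{class}), with
\begin{equation}\label{gh}
g(q)=(\nabla\cdot F)(p-q)\one_{\cR+p}(q),\qquad h(q)=F(p-q)\cdot u_\cR(q-p).
\end{equation}
We have $x\cdot y^\perp=(-x^\perp)\cdot y$ and $\nabla\cdot(-F^\perp)=\nabla^\perp\cdot F$. Hence replacing $F$ by $-F^\perp$ turns $\sD_r,\sigma_a,\sD_M$ into $\sC_r,\omega_a,\sC_M$, and the circulation needs no separate treatment.

\begin{lemma}\label{lem:fubini}
The field $X$ has a measurable version. For any such version, the integral defining $\sD_r(p)$ exists a.s.\ and equals $L(k_r)$, where $G(q)=F(p-q)\one_{\cR+p}(q)$.
\end{lemma}

\begin{proof}
We have $X(p+v)=L(G(\cdot-v))$, and $G$ is continuous a.e. By (\ref{bct}), $X$ is continuous in probability, so it has a measurable version. Put $f_\theta=rG(\cdot-re_\theta)\cdot e_\theta$, and let $K$ be a disk containing the supports of all $f_\theta$. The claim is that
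\[
\int_0^{2\pi}L(f_\theta)\,\dd\theta=L\Big(\int_0^{2\pi}f_\theta\,\dd\theta\Big).
\]
This holds for $L_m$, because $L_m$ is a bounded linear operator from $L^2(K)$ to $L^2(\Prob)$ and therefore commutes with integration in $\theta$. By (\ref{local}) and Fubini's theorem, almost surely on $\Omega_m$ we have $L(k_r)=L_m(k_r)$ and $L(f_\theta)=L_m(f_\theta)$ for a.e.\ $\theta$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $G$ be as in (\ref{class}).
\begin{description}
\item[i)] $k_r(q)=\mu(D_r(q))$ for a.e.\ $q$. Equivalently, for every bounded Borel function $\varphi$,
\begin{equation}\label{duality}
\int k_r\varphi\,\dd q=r^2\int\mu(\dd x)\int_{D_1}\varphi(x+rz)\,\dd z .
\end{equation}
\item[ii)] If $x\notin\Gamma$, then $r^{-2}k_r(x+rz)\to\pi g(x)$ for all $\|z\|<1$.
\item[iii)] For $\Hone$-a.e.\ $x\in\Gamma$ there is a unit vector $n$ such that $r^{-1}k_r(x+rz)\to h(x)\,c(z\cdot n)$ for all $\|z\|<1$.
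\end{description}
\end{lemma}

\begin{proof}
i) The two statements are equivalent by Fubini's theorem, and it is enough to test with $\varphi\in C_c^1$. The function $\Phi(x)=\int_{D_r(x)}\varphi$ is $C^1$, and $\nabla\Phi(x)=r\int_0^{2\pi}\varphi(x+re_\theta)e_\theta\,\dd\theta$. Substituting $q=x+re_\theta$, and then applying (\ref{green}) to $\Phi H_j$ on each $A_j$, we get
\[
\int k_r\varphi\,\dd q=\int G\cdot\nabla\Phi\,\dd x=\int\Phi\,\dd\mu .
\]

ii) By definition, $k_r(q)$ is the inward flux of $G$ through $\partial D_r(q)$. Near $x$ the field $G$ is $C^1$ with divergence $-g$. So $k_r(x+rz)=\int_{D_r(x+rz)}g$ for small $r$.

iii) By (\ref{parallel}), for a.e.\ $x\in\Gamma$ there is a unit vector $n$ such that $x$ is regular, with $u_{A_j}(x)=\pm n$, for every $j$ with $x\in\partial A_j$. The $j$th summand of $G$ contributes to $r^{-1}k_r(x+rz)$ the term
\[
\int_0^{2\pi}(H_j\one_{A_j})\big(x+r(z-e_\theta)\big)\cdot e_\theta\,\dd\theta .
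\]
If $x\notin\partial A_j$, this tends to $0$, because $H_j\one_{A_j}$ is continuous at $x$ and $\int_0^{2\pi}e_\theta\,\dd\theta=0$. Otherwise put $u=u_{A_j}(x)$. By (\ref{halfplane}) and bounded convergence, the term tends to
\[
H_j(x)\cdot\int_{\{\theta:\,e_\theta\cdot u>z\cdot u\}}e_\theta\,\dd\theta
=2\sin(\arccos(z\cdot u))\,H_j(x)\cdot u=c(z\cdot n)\,H_j(x)\cdot u,
\]
since $c$ is even. Now sum over $j$.
\end{proof}

\subsection{Identification of the limit}

The L\'evy basis enters only through the condition
\begin{equation}\label{scaling}
\psi(t)=\psi_\beta(t)+o(|t|^\beta)\qquad\text{as }|t|\to\infty,
\end{equation}
where $1\le\beta\le2$ and $\psi_\beta$ is a characteristic exponent with $\psi_\beta(st)=s^\beta\psi_\beta(t)$ for $s>0$. This condition holds in Theorems \ref{thm:gauss} and \ref{thm:stable} with $\psi_\beta$ the exponent of $M$, and in Theorem \ref{thm:classical} i) with $\psi_1(t)=i\gamma_dt$. See Lemma \ref{lem:scaling} in the Appendix.

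\begin{proposition}\label{prop:main}
Assume (\ref{scaling}) and put $a_r=v_\beta r^{1+1/\beta}$. Let $G$ be as in (\ref{class}), and let $f$ be a bounded, a.e.\ continuous Borel function with bounded support. Then, as $r\downarrow0$,
\begin{equation}\label{master}
\E e^{iL(f+k_r/a_r)}\to\E e^{iL(f+\one_{\beta=1}\,g)}\,\exp\int\psi_\beta(h)\,\dd\Hone .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{local}), replacing $L$ with $L_m$ changes each side of (\ref{master}) by at most $2\Prob(\Omega_m^c)$, uniformly in $r\le1$. It also preserves (\ref{scaling}), with the same $\psi_\beta$. We may therefore assume that $\psi$ is smooth.

The difference quotient $Q(s,t)=(\psi(s+t)-\psi(s))/t$, with $Q(s,0)=\psi'(s)$, is then continuous. Using continuity for $|t|\le1$ and (\ref{scaling}) for $|t|>1$, we have
\[
|Q(s,t)|\le C(1+|t|^{\beta-1})\qquad\text{for }|s|\le\|f\|_\infty,\ t\in\R.
\]
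Set $Q_r(q)=r^2a_r^{-1}Q\big(f(q),k_r(q)/a_r\big)$. By (\ref{basic}), $|k_r|/a_r\le Cr^{-1/\beta}$. Hence
\[
|Q_r|\le Cr^{1-1/\beta}\big(1+r^{-(\beta-1)/\beta}\big)\le 2C\qquad\text{for }r\le1.
\]
Formula (\ref{duality}) with $\varphi=r^{-2}Q_r$ gives
\begin{equation}\label{key}
\int\big[\psi(f+k_r/a_r)-\psi(f)\big]\,\dd q=\int\mu(\dd x)\int_{D_1}Q_r(x+rz)\,\dd z .
\end{equation}
The measure $\mu$ is finite and $Q_r$ is uniformly bounded, so it remains only to find the pointwise limit of $Q_r(x+rz)$ for $\|z\|<1$.

\textbf{The area part of $\mu$.} Let $x\notin\Gamma$ be a continuity point of $f$, and apply Lemma \ref{lem:kernel} ii). If $\beta>1$, then $r^2/a_r\to0$ and $k_r(x+rz)/a_r\to0$, so $Q_r(x+rz)\to0$. If $\beta=1$, then $a_r=\pi r^2$ and $Q_r(x+rz)\to\pi^{-1}Q(f(x),g(x))$. The contribution of $g\,\dd x$ to (\ref{key}) thus tends to
\[
\one_{\beta=1}\int g\,Q(f,g)\,\dd x=\int\big[\psi(f+\one_{\beta=1}\,g)-\psi(f)\big]\,\dd x .
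\]

\textbf{The line part of $\mu$.} Let $x$ and $n$ be as in Lemma \ref{lem:kernel} iii), with $h(x)\ne0$. Write $q=x+rz$. Then $t_r:=k_r(q)/r$ tends to $t:=h(x)c(z\cdot n)\neq0$. Since $f$ is bounded, (\ref{scaling}) yields
\[
Q_r(q)=\frac{r}{t_r}\Big[\psi\Big(f(q)+\frac{t_r}{v_\beta r^{1/\beta}}\Big)-\psi(f(q))\Big]
\longrightarrow\frac{\psi_\beta(t/v_\beta)}{t}
=\frac{\psi_\beta(h(x))}{h(x)}\,\frac{c(z\cdot n)^{\beta-1}}{v_\beta^\beta}.
\]
The chord $\{z\in D_1:z\cdot n=s\}$ has length $c(s)$, so
\[
\int_{D_1}c(z\cdot n)^{\beta-1}\,\dd z=\int_{-1}^1c(s)^\beta\,\dd s=v_\beta^\beta .
\]
The contribution of $h\,\dd\Hone$ to (\ref{key}) therefore tends to $\int\psi_\beta(h)\,\dd\Hone$.

Adding the two contributions and using (\ref{cumulant}) gives (\ref{master}).
\end{proof}

\subsection{Proof of Theorems \ref{thm:gauss}--\ref{thm:stable}}

\begin{proof}[Proof of Theorems \ref{thm:gauss} and \ref{thm:stable}]
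Take a finite linear combination of variables $\sD_r(p_j)/a_r$ and $\sC_r(p_j)/a_r$. By Lemma \ref{lem:fubini}, it equals $\xi_r=L(k_r/a_r)$ for a single kernel of the form (\ref{class}). By (\ref{gh}), the same combination of the asserted limits is $\xi=\one_{\beta=1}L(g)+\int h\,\dd M$. According to (\ref{stablecrit}), we must show that for every $Y\in L^1(\Omega,\cF,\Prob)$,
\begin{equation}\label{goal}
\E[Ye^{i\xi_r}]\to\E[Ye^{i\xi}]=\E\big[Ye^{i\one_{\beta=1}L(g)}\big]\exp\int\psi_\beta(h)\,\dd\Hone .
\end{equation}
Proposition \ref{prop:main} is exactly (\ref{goal}) for $Y=e^{iL(f)}$. Taking step functions for $f$ covers all trigonometric polynomials in finitely many variables $L(B)$, where the sets $B$ are bounded rectangles. These polynomials are dense in $L^1(\cF_L)$, where $\cF_L$ is the completed $\sigma$-field generated by those variables. So (\ref{goal}) holds on $L^1(\cF_L)$. By (\ref{bct}), $\xi_r$ and $L(g)$ are $\cF_L$-measurable. Hence a general $Y$ may be replaced by $\E[Y\mid\cF_L]$.
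\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Let $G(q)=F(p-q)\one_{\cR+p}(q)$. Then $\sD_r(p)=L(k_r)$ and $\sigma_a(p)=L(g)-a\int g$.

i) For $\lambda\in\R$, apply Proposition \ref{prop:main} to the kernel $\lambda G$, with $f=-\lambda g$ and $\psi_1(t)=i\gamma_dt$. Together with (\ref{basic}), this gives
\[
\E\exp\Big(i\lambda\Big[\frac{L(k_r)}{\pi r^2}-L(g)\Big]\Big)\to\exp\Big(i\lambda\gamma_d\int h\,\dd\Hone\Big)=\exp\Big(-i\lambda\gamma_d\int g\,\dd x\Big).
\]
So the bracket converges in law, and hence in probability, to the constant $-\gamma_d\int g$.

ii) Here $h=0$ $\Hone$-a.e. By Lemma \ref{lem:kernel} i), $k_r(q)/(\pi r^2)$ is a.e.\ the mean of $g$ over $D_r(q)$. These means are uniformly bounded and tend to $g$ off $\Gamma$, so $L(k_r)/(\pi r^2)\to L(g)$ in probability by (\ref{bct}). Finally, $\int g=0$ by (\ref{basic}), so $L(g)=\sigma_a(p)$ for every $a$.
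\end{proof}

\section*{Appendix}

Both lemmas below are classical; see \cite[Chapter 5]{EG} and \cite[Theorem 2]{Ivanovs} for more general statements. We include proofs to keep the paper self-contained.

\subsection*{Green's formula}

\begin{lemma}\label{lem:green}
Formula (\ref{green}) holds for every Jordan domain $A$ with Lipschitz-regular boundary.
\end{lemma}

\begin{proof}
Write $u_A=(u_1,u_2)$ and $H=(H^1,H^2)$, and let $\phi=(\phi_1,\phi_2)$ be a Lipschitz parametrization of $\partial A$. Since $\phi'$ is tangent to $\partial A$, we have $|\phi_2'|=|u_1(\phi)|\,\|\phi'\|$ a.e. The change of variables formula for Lipschitz maps \cite[Section 3.3]{EG}, applied to $\phi$ and to $\phi_2$, gives
\[
\int_{\partial A}\chi\,|u_1|\,\dd\Hone=\int_\R\ \sum_{x\in\partial A,\ x_2=t}\chi(x)\,\dd t
\]
for bounded measurable $\chi$. The choices $\chi=1$ and $\chi=\one_{u_1=0}$ show that almost every horizontal line meets $\partial A$ in finitely many points, all regular and with $u_1\neq0$. By (\ref{halfplane}), such a line leaves $A$ where $u_1>0$ and enters $A$ where $u_1<0$. The integral of $\one_A\partial_1H^1$ along the line is thus the sum of $H^1\operatorname{sign}u_1$ over these points. Integrating in $t$ gives $\int_A\partial_1H^1=\int_{\partial A}H^1u_1\,\dd\Hone$. The second coordinate is treated in the same way.
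\end{proof}

\begin{remark}
If the curves $\partial\cR_i$ are disjoint, it is enough that $F$ be continuous on $-\overline\cR$, with bounded continuous derivatives in the interior. Indeed, (\ref{halfplane}), (\ref{parallel}) and (\ref{green}) then hold for $\cR$ itself and for such fields, with the same proofs. One takes translates of $\cR$ as the sets $A_j$ in (\ref{class}).
\end{remark}

\subsection*{Growth of the characteristic exponent}

\begin{lemma}\label{lem:scaling}
Condition (\ref{scaling}) holds in Theorem \ref{thm:gauss} with $\psi_2(t)=-b^2t^2/2$, in Theorem \ref{thm:classical} i) with $\psi_1(t)=i\gamma_dt$, and in Theorem \ref{thm:stable} with $\psi_\beta$ the exponent of $M$.
\end{lemma}

\begin{proof}
Since $\psi(-t)=\overline{\psi(t)}$, we may let $t\to+\infty$. Removing the part of $\nu$ outside $[-1,1]$ changes $\psi$ by a bounded function and preserves the hypotheses. So suppose that $\nu$ is carried by $[-1,1]$.

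In the first case, $t^{-2}(e^{itx}-1-itx)$ tends to $0$ and is bounded by $x^2$. In the second, $\psi(t)=i\gamma_dt+\int(e^{itx}-1)\,\nu(\dd x)$, and $t^{-1}(e^{itx}-1)$ tends to $0$ and is bounded by $|x|$. Dominated convergence settles both cases.

In the third case put $\nu_t(B)=t^{-\beta}\nu(B/t)$. Then
\[
\frac{\psi(t)}{t^\beta}=i\gamma_t+\int\big(e^{iy}-1-iy\one_{|y|\le1}\big)\,\nu_t(\dd y),\qquad
\gamma_t=t^{1-\beta}\gamma-\int_{|y|>1}y\,\nu_t(\dd y).
\]
For all $y>0$, the tails $\nu_t^\pm(y)=t^{-\beta}\nu^\pm(y/t)$ are at most $Cy^{-\beta}$ and tend to $\tilde K_\pm y^{-\beta}=\nu_\beta^\pm(y)$. Hence, for each $\varepsilon>0$, $\nu_t\to\nu_\beta$ weakly on $\{|y|>\varepsilon\}$, and $\int_{|y|\le\varepsilon}y^2\,\nu_t(\dd y)\le C\varepsilon^{2-\beta}$. The function $e^{iy}-1-iy\one_{|y|\le1}$ is bounded, is $O(y^2)$ at $0$, and is continuous off $\pm1$. So its integral against $\nu_t$ converges to its integral against $\nu_\beta$.

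If $\beta=1$, then $\gamma_t=\gamma-\int_{1/t<|x|\le1}x\,\nu(\dd x)\to\hat\gamma$. If $\beta>1$, then $\int_{\pm y>1}|y|\,\nu_t(\dd y)=\nu_t^\pm(1)+\int_1^\infty\nu_t^\pm(y)\,\dd y$, and dominated convergence gives
\[
\gamma_t\to-\int_{|y|>1}y\,\nu_\beta(\dd y)=\frac{K_+-K_-}{1-\beta}.
\]
In both cases $t^{-\beta}\psi(t)\to\psi_\beta(1)$, which is (\ref{scaling}).
\end{proof}

\end{document}
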